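# The level-four ABJ dualities at arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theories $O(2N+M)_2\times USp(2N)_{-1}$ and $U(N+M)_4\times U(N)_{-4}$, with $M=0,1,2$, are conjectured to be dual, as are their variants with special orthogonal groups and discrete quotients. At finite rank, their superconformal indices have been compared only for small $N$ and to low orders. We derive the equality of the indices for every $N$, to all orders, and for each of these variants. The inputs are the Aharony and Giveon–Kutasov dualities and known properties of $T[U(n)]$. The equality holds with one more fugacity than the ABJ theories admit, and so extends to a new family of $\mathcal N=2$ dual pairs. The central step identifies the index of an $O(n)$ gauging of $T[U(n)]$ with a product of two level-two gaugings.

## 1 Introduction

The ABJM theories [1], and their generalisations with unequal ranks or orthosymplectic gauge groups [2,3], describe M2-branes at orbifold singularities. At the lowest orthosymplectic level the singularity is $\mathbb C^4/\mathbb Z_4$, which suggests the dualities [2,4]
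$$O(2N+M)_2\times USp(2N)_{-1}\ \longleftrightarrow\ U(N+M)_4\times U(N)_{-4},\qquad M=0,1,2. \tag{1.1}$$
By gauging one-form symmetries, Beratto, Mekareeya and Sacchi [5] obtained from them
$$\begin{aligned}SO(2N+M)_2\times USp(2N)_{-1}\ &\longleftrightarrow\ [U(N+M)_4\times U(N)_{-4}]/\mathbb Z_2,\\ [SO(2N)_2\times USp(2N)_{-1}]/\mathbb Z_2\ &\longleftrightarrow\ [U(N)_4\times U(N)_{-4}]/\mathbb Z_4.\end{aligned} \tag{1.2}$$

The evidence from the index consists of expansions at small rank [4,5,6] and a large-$N$ argument [4]. Round-sphere partition functions have been studied with Fermi gas methods [7]. Many other dualities can now be derived at any rank using the duality wall $T[U(n)]$ [8,9,10]. That method covers circular unitary quivers [11] and symplectic groups [12], but these works do not treat orthogonal groups. We know of no earlier derivation of the index identities for (1.1) or (1.2) at general rank.

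In this paper we obtain three results.

1. The indices in (1.1) and (1.2) agree **for all $N$ and to all orders**. They are refined by the common $SU(2)$ flavour symmetry and by the discrete fugacities in (2.4).
2. They still agree when massless two-index tensors are added to both sides, with an independent fugacity.
3. The $O(n)$ gauging of $T[U(n)]$ obeys the product formula (3.7), from which the first two results are derived.

The derivation rests on the known identities collected in Appendix A. Section 2 states the result, Section 3 derives it, and Section 4 lists what remains open. Appendix B contains two auxiliary arguments.

### Notation and convention

- A variable $z$ stands for a fugacity together with an integer flux $m_z$. In products, fugacities multiply and fluxes add. The variable $\eta$ has fugacity $1$ and flux $1$. Capitals denote $Z=zq^{m_z/2}$, and $\|m\|=\sum_{i<j}|m_i-m_j|$.
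- Chern–Simons and mixed terms are $\gamma(z)=z^{m_z}$ and $\langle z,w\rangle=z^{m_w}w^{m_z}$, so that $\gamma(zw)=\gamma(z)\gamma(w)\langle z,w\rangle$.
- The parameters $a,b,f$ carry no flux, and $x=ab$, $t=a^2$, $\tau=b^2$, $q^{1/2}=-x$.
- With $\Gamma$ the chiral multiplet index of Appendix A, a flavour contributes $D_c(z)=\Gamma(cz)\Gamma(c/z)$ and an adjoint contributes $\Phi_c(z)=\prod_{i,j}\Gamma(cz_i/z_j)$. For tuples, $\gamma$, $\langle\,,\rangle$ and $D_c$ are products over all entries.
- $\int_{U(n)}dz$ denotes $\mathcal N=2$ gauging, including the flux sum and the vector multiplet. We write $[dz]=dz\,\Phi_\tau(z)$.
- In $\int_{O(n),p}[dz]$ and $\int_{USp(n),p}[dz]$, the $n$ eigenvalues are invariant as a set under $z\to\eta^p/z$. We sum over such fluxes up to permutation and use the normalised Haar measure of the unbroken group. The measure includes the vector multiplet and a tensor $\prod\Gamma(\tau z_iz_j\eta^{-p})$, with $i\le j$ for $O(n)$ and $i<j$ for $USp(n)$.

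## 2 General discussion

We first enlarge both theories. On the unitary side we add an adjoint chiral multiplet at each node. On the orthosymplectic side we add a symmetric tensor of the orthogonal group and an antisymmetric tensor of the symplectic group, traces included. Each tensor has fugacity $\tau$ and couples to the $SU(2)_f$-invariant bilinear of the bifundamentals, which have fugacities $af^{\pm1}$.

A mass for the tensors generates the ABJ superpotential and sets $a=b=x^{1/2}$. At this value the tensors drop out of the index.

With $n=2N+M$ and $p=0,1,2,3$, define
$$\mathcal I^{(p)}_{U}=\int_{U(N+M)}\![ds]\int_{U(N)}\![ds']\ \frac{\gamma(s)^4\langle s,\eta^p\rangle}{\gamma(s')^4\langle s',\eta^p\rangle}\,D_a(fs/s')\,D_a(f^{-1}s/s'), \tag{2.1}$$
$$\mathcal I^{(p)}_{OSp}=\int_{O(n),-p}\![dz]\int_{USp(2N),p}\![dv]\ \frac{\gamma(z)}{\gamma(v)}\,D_a(vz/f). \tag{2.2}$$
Our main result is that, for all $N\ge0$ and $M=0,1,2$,
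$$\boxed{\ \mathcal I^{(p)}_{U}(a,b,f)=\mathcal I^{(p)}_{OSp}(a,b,f)\ } \tag{2.3}$$

To interpret the sectors, shift all fluxes in (2.1) by $p/4$. This shows that (2.1) is the sector of the $\mathbb Z_4$ quotient with fluxes in $\mathbb Z+p/4$. In (2.2), shift the fluxes of $z$ by $p/2$ and those of $v$ by $-p/2$. Then:

- $p=0$ gives the index of $O(n)_2\times USp(2N)_{-1}$;
- $p=2$ gives the same integral with $\det z=\pm1$ inserted;
- $p=1$ and $p=3$ each give half of the half-integer flux sector of $[SO(n)_2\times USp(2N)_{-1}]/\mathbb Z_2$, because each $O(n)$ class of such fluxes splits into two $SO(n)$ classes.

Denoting the common value in (2.3) by $\mathcal I^{(p)}$, we conclude that
$$\begin{aligned}\mathcal I_{O\times USp}&=\mathcal I^{(0)}=\mathcal I_{U\times U},\\ \mathcal I_{SO\times USp}(\chi)&=\mathcal I^{(0)}+\chi\,\mathcal I^{(2)}=\mathcal I_{[U\times U]/\mathbb Z_2}(g=\chi),\\ \mathcal I_{[SO\times USp]/\mathbb Z_2}(\mathfrak g)&=\textstyle\sum_{p=0}^3\mathfrak g^p\,\mathcal I^{(p)}=\mathcal I_{[U\times U]/\mathbb Z_4}(g=\mathfrak g)\qquad(M=0).\end{aligned} \tag{2.4}$$
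Here $\chi=\pm1$ is the charge conjugation fugacity, while $\mathfrak g=\pm1$ and $g$ are the fugacities that come with the quotients. At $a=b=x^{1/2}$ these are the index identities for (1.1) and (1.2).

### Special cases

For $M=1$, Gauss's law for the overall $U(1)$ in (2.1) gives $\mathcal I^{(2)}=0$. The four theories with odd $n$ therefore share one index, as proposed in [5].

The case $N=0$, $M=2$, $p=0$ can be checked by hand at $a\ne b$. Apart from a common singlet, the zero-flux sectors count the invariants of an $SO(3)$ triplet and of an $O(2)$ doublet. They first differ by the cubic $SO(3)$ invariants, which contribute $t^2(\tau-t)$. The dressed unit monopole of $O(2)_2$ supplies exactly this term, since $(t/\tau)\,q\,(\tau-t)=t^2(\tau-t)$.

## 3 Dualities and superconformal indices

We shall bring both sides of (2.3) to the same integral over $U(N+M)\times U(N)$. The tools are the index $S(z,w)$ of the duality wall, the transform $\widehat F(w)=\int[ds]F(s)S(s,w)$, and the Macdonald operators $\mathcal D_{\pm r}$, all described in Appendix A. We write $k$ for the fluxes of $w$, and set
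$$H_p=\mathcal D_1-q^{p/2}\mathcal D_{-1}.$$

Two expansions are used. *Expansion I* is in powers of $a$, with coefficients that are Laurent series in $b$. *Expansion II* is in powers of $a$ and $b/a^3$. An identity obtained in either is an equality between the coefficients of $a^ib^j$. We use expansion I except in Sections 3.3 and 3.4.

A sequence of fluxes is *separating* if $w$ splits into two or more clusters $w_\alpha$, with fixed flux differences inside each cluster and diverging gaps between clusters. Clusters are ordered by decreasing flux. A family of functions $F$, one for each $n$, *factorises* if along every such sequence
$$b^{-\|k\|}F(w)-\prod_\alpha b^{-\|k_\alpha\|}F(w_\alpha)\ \longrightarrow\ 0 .$$

### 3.1 $T[U(n)]$ gauged at level two

Define
$$Y(w)=\int_{U(n)}[ds]\,\gamma(s)^2S(s,w),\qquad K_\kappa(\mu,\nu)=\int[ds][ds']\,\frac{\gamma(s)^\kappa}{\gamma(s')^\kappa}D_a(s/s')\,S(s,\mu)\,S(s',\nu^{-1}). \tag{3.1}$$
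We need three properties of $Y$.

**Splitting the quiver.** For any splitting $w=(\mu,\nu)$,
$$K_2(\mu,\nu)=\gamma(\nu)\,Y(\mu,\nu). \tag{3.2}$$
By (A.4), $[ds]\,S=ds\,\Psi^b$. Thus $K_2$ consists of two quiver tails joined by $D_a$, and the two central nodes have levels $\pm2$ and no adjoints. Let their ranks be $r$ and $r'$.

Apply (A.2) to the $U(r)_2$ node. It has $r-1+r'$ flavours, so it becomes $U(r'+1)_{-2}$. The $U(r-1)$ node loses its adjoint and acquires level $2$. The $U(r')$ node gains $\Phi_t$ and acquires level $0$. The mixed mesons give $D_x=1$.

The result is $K_2$ with $\mu_r$ moved into $\nu$, multiplied by $\gamma(\mu_r)^{-1}$. Starting from $r'=0$ gives (3.2).

**An interpolation property.** There is a polynomial $\Pi(X)$ of degree at most $n-1$, with coefficients depending on $w$, such that for all $i$
$$\Pi(W_i)=b^{1-n}W_i\prod_{j\ne i}(\tau W_i-W_j)\;T_iY,\qquad \Pi(W_i/\tau)=\prod_{j\neq i}(W_i/\tau-W_j)\;T_i^{-1}Y. \tag{3.3}$$

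To see this, let $e_r$ be the elementary symmetric polynomials in the $W_j$, and let $e_r^{(i)}$ omit $W_i$. For $0\le r<n$ consider the operators
$$B_r^-=\sum_i e_r^{(i)}A_i^-T_i^{-1}=\frac{\mathcal D_{-1}e_r-q^{-1}e_r\mathcal D_{-1}}{1-q^{-1}},\qquad B_r^+=\sum_iW_ie_r^{(i)}A_i^+T_i=\frac{\mathcal D_1e_{r+1}-e_{r+1}\mathcal D_1}{q-1}.$$
Put $u_i=(s_iq^{m_{s_i}/2})^{-1}$ and $u_I=\prod_{i\in I}u_i$. By (A.7), multiplying $\widehat F$ by $e_r$ amounts to acting on $F$ with $\mathcal D_{-r}$. Acting on $\widehat F$ with $\mathcal D_{\pm1}$ amounts to multiplying $F$ by $\sum_iu_i^{\mp1}$.

Since $T_i^{-1}\gamma(s)^2=qu_i^2\gamma(s)^2$, the functions $B_r^-Y$ and $B_r^+Y$ are the transforms of $\gamma(s)^2$ times, respectively,
$$q^r\sum_{|I|=r}A_I^-u_I^2\sum_{j\notin I}u_j\qquad\text{and}\qquad q^r\sum_{|I|=r+1}A_I^-u_I^2\sum_{i\in I}u_i^{-1}, \tag{3.4}$$
where
$$A_I^-=b^{|I|(n-|I|)}\prod_{i\in I,\,j\notin I}\frac{u_i-u_j/\tau}{u_i-u_j}.$$
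For the inner sums use the following identities, valid for any set of variables:
$$\sum_j u_j=\sum_ju_j\prod_{l\ne j}\frac{u_j-u_l/\tau}{u_j-u_l},\qquad \sum_i u_i^{-1}=\sum_iu_i^{-1}\prod_{l\ne i}\frac{u_l-u_i/\tau}{u_l-u_i}.$$
Up to the explicit powers of $q$ and $b$, both expressions in (3.4) become the defining sum of the Hall–Littlewood polynomial $P_{(2^r,1)}(u;1/\tau)$ [17, III.2]. Hence $B_r^+Y=b^{n-1-2r}B_r^-Y$.

Now set $\Pi(X)=\sum_r(-1)^rX^{n-1-r}B_r^+Y$. Then
$$\Pi(X)=\sum_i\prod_{j\ne i}(X-W_j)\,W_iA_i^+T_iY=b^{n-1}\sum_i\prod_{j\ne i}(X-W_j/\tau)\,A_i^-T_i^{-1}Y,$$
and (3.3) follows by evaluation.

**Large fluxes.** Along a separating sequence,
$$b^{-\|k\|/2}Y(w)-\prod_\alpha b^{-\|k_\alpha\|/2}Y(w_\alpha)\ \longrightarrow\ 0. \tag{3.5}$$
Insert (A.8) into (3.1). The sum over subsets turns the $U(n)$ integral into an integral over $\prod_\alpha U(n_\alpha)$. It carries a factor $\Gamma(\tau s_i/s_j)/\Gamma(s_i/s_j)$ whenever $i$ lies in an earlier cluster than $j$.

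Up to a bounded amount, a variable $s_i$ in cluster $\alpha$ carries electric charge $2m_i+k_\alpha$, where $m_i$ is its flux. At a fixed order in $a$, the only other factors of unbounded degree are $(1-\tau s_i/s_j)^{-1}$. They occur for $m_i=m_j$, with $i$ in the same cluster as $j$ or an earlier one.

Suppose a given value of the flux occurred in several clusters. These factors could only raise the charge in the earliest of them and lower it in the latest, so the two charges could not both vanish. Gauss's law therefore forces $2m_i+k_\alpha$ to stay bounded.

The cross factors then tend to $b^{-|m_i-m_j|}$, and the total gauge flux in each cluster is minus half of its total background flux. This gives (3.5).

### 3.2 $O(n)$ gauging $\leftrightarrow$ two level-two gaugings

Define
$$P_p(w)=\gamma(w)\,Y(w)\,Y(w\eta^p). \tag{3.6}$$
We claim that, for every $n$ and $p$,
$$\boxed{\ P_p(w)=\int_{O(n),-p}[dz]\,S(z,w)\ } \tag{3.7}$$
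This is an analogue of the formula for Frobenius–Schur indicators in rational conformal field theory [18]. It also parallels Jacquet's conjectured relation between orthogonal periods and metaplectic Whittaker coefficients [19]. Neither is used below.

We verify the hypotheses of the uniqueness statement in Appendix B.1.

**Difference equation.** By (A.7), $H_{-p}$ acts on $S(z,w)$ as $\sum_i(Z_i-q^{-p/2}Z_i^{-1})$. This vanishes on the integration domain, so $H_{-p}$ annihilates the right side of (3.7).

For the left side, rescale the polynomial associated with $Y(w\eta^p)$. This gives a polynomial $\widetilde\Pi$ that obeys (3.3) for $Y(w\eta^p)$, with an extra factor $q^{p/2}$ in the first equation. The function
$$\frac{\Pi(X)\,\widetilde\Pi(X)}{\prod_j(X-W_j)(\tau X-W_j)}$$
is $O(X^{-2})$ at infinity, so its residues sum to zero.

Use $T_i^{\pm1}\gamma(w)=q^{1/2}W_i^{\pm1}\gamma(w)$. Up to the common factor $b^{1-n}q^{-1/2}/[(\tau-1)\gamma(w)]$, the residue at $W_i$ is $q^{p/2}A_i^+T_iP_p$ and the residue at $W_i/\tau$ is $-A_i^-T_i^{-1}P_p$. Hence $H_{-p}P_p=0$.

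**Homogeneity.** For $\rho$ without flux, Gauss's law gives $Y(\rho w)=\rho^{-\sum_i k_i/2}Y(w)$. The change of variables $s\to s/\eta$ gives $Y(w\eta^2)=\langle\eta,w\rangle^{-1}Y(w)$.

Thus $P_p(\rho w)=\rho^{-pn/2}P_p(w)$ and $P_p(w\eta^2)=P_p(w)$. The parts of $P_p$ that are even and odd under $w\to w\eta$ correspond to $\prod_iz_i=\pm\eta^{-pn/2}$ on the right side.

**Regularity and limits.** In $Y$, a large flux $m$ requires a charge of order $m$ to be moved across a flux gap of order $m$. The sum therefore converges like a Gaussian, and $Y$ has only the poles of $S$.

On the right side of (3.7), each unit of flux costs a factor $t$, so the sum converges for $|t|<|w_i/w_j|<|t|^{-1}$. Both sides are therefore regular in the sense of Appendix A. Both factorise, by (3.5) and Appendix B.2.

#### The case of $n=1$

Here $Y=w^{-k/2}$ for even $k$, and $Y=0$ for odd $k$. Both sides of (3.7) equal $w^{-p/2}$ if $k$ and $p$ are even, and vanish otherwise.

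#### The case of $n=2$

Setting $s=ys'$ in (3.1) and integrating over $s'$ gives
$$K_2(w_1,w_2)=\tfrac12\sum_{y^2=w_2/w_1}D_a(y)\,\langle y,yw_1\rangle .$$
By (3.2), $P_p$ is a double sum over such roots. The terms with opposite roots are odd under $w\to w\eta$. Those with equal roots form the even part,
$$\tfrac14\sum_{y^2=w_2/w_1}D_a(y)^2\,\langle y/w_2,\eta^p\rangle. \tag{3.8}$$

By (A.4), the even part of the right side of (3.7) is $\tfrac12\Gamma(t)\int dv\,\Psi^a(w;v,\eta^{-p}/v)$. The integral over $v$ forces the gauge variable $y'$ of $\Psi^a$ to satisfy $y'^2=w_1w_2$. With $y'=w_2/y$ we recover (3.8).

The odd parts have the same large-flux limit by the case $n=1$, so they agree by Appendix B.1.

#### The case of $n\ge3$

By induction, the two sides have the same limit along every separating sequence. Appendix B.1, applied to the even and odd parts of their difference, proves (3.7).

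### 3.3 $USp(2N)$ gauging $\leftrightarrow$ $U(N)$ SQCD

For $w$ with $2N$ entries and a single variable $\xi$, define
$$R(w)=\Phi_t(w)\,\langle w,\xi\rangle^{-1}\int_{U(N)}d\nu\ \Phi_{t^2}(\nu)\,\langle\nu,\eta^p\xi^2\rangle\,D_{b/a}(w/\nu).$$
We claim that, in expansion II,
$$R(w)=\int_{USp(2N),p}[dv]\,D_a(v\xi)\,S(v,w). \tag{3.9}$$
This expresses the S-duality of the symplectic boundary condition [8]. Related identities appear in [12,20].

Both sides have weight $\eta^{pN}$ in the sense of Appendix B.1. After division by $\Phi_t$, their nearest poles lie at $|w_i/w_j|=|\tau/t|^{\pm1}$. Since $|\tau/t|<|x|$ in this expansion, both are regular.

#### The case of $N=1$

Use $S=\Phi_t(w)\Psi^a(v;w)$. Write $USp(2)$ as $U(2)$, with a $U(1)$ Lagrange multiplier imposing $v_1v_2=\eta^p$. Applying (A.1) to the $U(2)$ node and then to the multiplier turns the right side of (3.9) into
$$\Phi_t(w)\,\Gamma(\tau/t)\,\langle\eta^p,w_2\rangle\int dy\,\langle y,w_1/w_2\rangle\,D_t(y\xi)\,D_t(y\xi^{-1}\eta^{-p}).$$
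This is $\Phi_t(w)$ times the $T[U(2)]$ index with $(a,b)$ replaced by $(t,b/a)$ and with masses $(\eta^p\xi,\xi^{-1})$. Its mirror dual is $R(w)$.

#### The case of $N\ge2$

The right side of (3.9) is annihilated by $H_p$, as in Section 3.2. For $R$ we use a kernel-function argument of the type found in [21].

Conjugation by $\Phi_t$ replaces $(b,\tau)$ by $(a,t)$ in $\mathcal D_{\pm1}$. Put $L_l=\nu_lq^{m_{\nu_l}/2}$ and
$$g_+=\prod_i\frac{tX-W_i}{a(X-W_i)}\prod_l\frac{tL_l-xX}{L_l-xtX},\qquad g_-=\prod_i\frac{X-tW_i}{a(X-W_i)}\prod_l\frac{xL_l-tX}{xtL_l-X}.$$
Both functions equal $1$ at $X=0$ and at $X=\infty$. Summing the residues of $g_\pm\,dX/X$ shows that the conjugated $\mathcal D_{\pm1}$ multiplies $D_{b/a}(w/\nu)$ by $(a+a^{-1})\sum_lr_l^\pm$, where
$$r_l^+=\prod_i\frac{a(L_l-xW_i)}{L_l-xtW_i}\prod_{j\ne l}\frac{t^2L_j-L_l}{t(L_j-L_l)},\qquad r_l^-=\prod_i\frac{a(xL_l-W_i)}{xtL_l-W_i}\prod_{j\ne l}\frac{L_j-t^2L_l}{t(L_j-L_l)}.$$

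Now shift $L_l\to qL_l$ under the integral, with contours that continue to separate the inner and outer towers of poles. This converts an insertion of $r_l^+$ into an insertion of $q^{p/2}\Xi^2r_l^-$. The prefactor $\langle w,\xi\rangle^{-1}$ contributes $\Xi^{\mp1}$ to $\mathcal D_{\pm1}$. Hence $H_pR=0$.

It remains to compare limits. Let $g(y)$ and $h(y)$ count the fluxes of $\nu$ and of $w$ that exceed a real number $y$. The monopole prefactors in $R$ multiply to
$$b^{\|k\|}\,a^{\int(2g-h)^2dy}.$$
Along a separating sequence, only configurations with $2g=h$ in the gaps survive. So $R$ factorises, with odd clusters contributing zero. The right side of (3.9) does the same by Appendix B.2. Induction on $N$ and Appendix B.1 prove (3.9).

### 3.4 $USp(2N)_{-1}\ \leftrightarrow\ U(N+M)_{-1}\times U(N)_1$

For $z$ with $n=2N+M$ entries, define
$$\mathcal E_p(z)=\int_{U(N+M)}[d\mu]\int_{U(N)}[d\nu]\ \frac{\gamma(\nu)}{\gamma(\mu)}\,\langle\nu,\eta^p\rangle\,S\big(z,(\mu,\nu)\big).$$
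We show that
$$\mathcal E_p(z)=\gamma(z)\int_{USp(2N),p}[dv]\ \gamma(v)^{-1}D_a(vz). \tag{3.10}$$

Write $z=(z',\xi)$ and $S=\Phi_t(\mu,\nu)\,\Psi^b(\mu,\nu;z)$, and let $y$ be the $U(n-1)$ node of $\Psi^b$. The $\mu$ node has level $-1$ and no adjoint. Its $N+n-1$ flavours contribute $D_t(\mu/\nu)D_b(\mu/y)$.

By (A.2), it is dual to a $U(2N)_1$ node $\sigma$ with flavours $D_{b/a}(\sigma/\nu)D_a(\sigma/y)$. The mesons give $\Phi_{t^2}(\nu)\Phi_\tau(y)D_{tb}(\nu/y)$, and the last factor cancels $D_b(\nu/y)$. The contact terms cancel $\gamma(\nu)$ and give $y$ level $-1$.

The $\nu$ integral is now the one in $R(\sigma)$, so
$$\mathcal E_p(z)=\gamma(\xi)\int[d\sigma][dy]\ R(\sigma)\,\frac{\gamma(\sigma)}{\gamma(y)}\,D_a(\sigma/y)\,S(y,z')=\gamma(\xi)\int_{USp(2N),p}[dv]\,D_a(v\xi)\,K_1(v,z'^{-1}),$$
where we used (3.9). Equation (A.6) then gives (3.10).

The order of the gaugings can be changed here. The ranks $2N$ and $n-1$ differ by at most one, so the monopole prefactors have orders bounded from below. Gauss's law for the Chern–Simons terms then leaves finitely many fluxes at each order.

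### 3.5 $O(2N+M)_2\times USp(2N)_{-1}\ \leftrightarrow\ U(N+M)_4\times U(N)_{-4}$

Let $\varphi(s,s')=\gamma(s)^2\gamma(s')^{-2}D_a(s/s')$. The integrand of (2.1) is the product of
$$\varphi(fs,s')\,\frac{\langle s,\eta^p\rangle}{\langle s',\eta^p\rangle}\qquad\text{and}\qquad\varphi(s/f,s').$$
Apply (A.5) to both gauge groups. The two factors become $\langle f,\mu\eta^p\rangle^{-1}K_2(\mu\eta^p,\nu\eta^p)$ and $\langle f,\mu\rangle^{-1}K_2(\mu,\nu)$. With (3.2) and (3.6),
$$\mathcal I_U^{(p)}=f^{-p(N+M)}\int[d\mu][d\nu]\ \langle f,\mu\rangle^{-2}\,\frac{\gamma(\nu)}{\gamma(\mu)}\,\langle\nu,\eta^p\rangle\,P_p(\mu,\nu). \tag{3.11}$$

This rearrangement involves finitely many fluxes at each order in $a$. Indeed, let $m$ and $\tilde m$ be the gauge fluxes in the two transforms. The argument for (3.5) bounds $2m+k$ and $2\tilde m-k$, and Gauss's law for $(\mu,\nu)$ bounds $m-\tilde m$.

The overall $U(1)$ integral in (3.11) imposes $\sum m_\mu-\sum m_\nu=-pM/2$. We may therefore replace $\langle f,\mu\rangle^{-2}$ by $f^{pM/2}\langle f,\mu\rangle^{-1}\langle f,\nu\rangle^{-1}$. Inserting (3.7) gives
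$$\mathcal I_U^{(p)}=f^{-pn/2}\int_{O(n),-p}[dz]\ \mathcal E_p(z/f).$$
The sums are again finite at each order in $a$: each unit of $z$ flux costs $t$, and the Chern–Simons terms then bound the fluxes of $\mu$ and $\nu$.

Finally, the total flux of $z$ is $-pn/2$, so $\gamma(z/f)=f^{pn/2}\gamma(z)$. Equation (3.10) turns the last expression into (2.2). This establishes (2.3).

## 4 Conclusions and outlook

We have derived the index identities for (1.1) and (1.2) at every rank, sector by sector, and extended them to $\mathcal N=2$ theories with massless tensors. The derivation also explains the level four: the orthogonal node is traded for two level-two gaugings, whose levels add.

Our result is an equality of indices. It supports the infrared equivalence of the theories but does not by itself prove it. We have also set to one the fugacities that are manifest on only one side. These are the continuous topological fugacity and the ratio of the two $SU(2)$ fugacities in the unitary theory, and the magnetic fugacity of $O(n)$. Including the last would give access to the $Spin$ and $Pin$ variants. It would also be natural to apply (3.7) to other M2-brane dualities with orthogonal groups, such as those in [6].

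## A Index conventions and known identities

A chiral multiplet contributes
$$\Gamma(cz)=\Big(\frac{x}{cz}\Big)^{|m_z|/2}\frac{(q^{1+|m_z|/2}c^{-1}z^{-1};q)_\infty}{(q^{|m_z|/2}cz;q)_\infty},$$
and each root $z$ of a vector multiplet contributes $1/\Gamma(z)$. The choice $q^{1/2}=-x$ reproduces the signs $(-1)^m$ of [5]. In a pair $\Gamma(cz)\Gamma(c'/z)$, the prefactor is understood as $(x/\sqrt{cc'})^{|m_z|}$.

The shift $T$ multiplies the fugacity of $z$ by $q^{1/2}$ and raises its flux by one, so that $Z\to qZ$. We have
$$D_cD_{q/c}=\Phi_c\Phi_{q/c}=1,\qquad \frac{TD_c(z)}{D_c(z)}=\frac xc\,\frac{1-cZ}{1-qZ/c}.$$

The identities below are quoted, not rederived. Some of the references write them for $S^3_b$, or as reductions of four-dimensional identities, and obtain them by iterating Aharony-type dualities. We use their index form; for the index identity of Aharony duality see [14]. Signs and normalisations are fixed by sending background fluxes to infinity, which reduces each duality to abelian or pure Chern–Simons integrals.

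**Aharony and Giveon–Kutasov dualities [13,14].** For $r$ flavours at level zero,
$$\int_{U(r)}ds\,\langle s,u\rangle D_c(s/y)=\Phi_{c^2}(y)\,\langle y,u\rangle\,D_{x/c^r}(u). \tag{A.1}$$
For $\ell$ flavours at level $\kappa=\pm1,\pm2$,
$$\begin{aligned}\int_{U(r)}\!ds\,\gamma(s)^\kappa\langle s,u\rangle\prod_{j}D_{c_j}(s/y_j)={}&\frac{\gamma(y)^\kappa\langle y,u\rangle}{\gamma(u)^{\operatorname{sgn}\kappa}}\prod_{i,j}\Gamma(c_ic_jy_i/y_j)\\&\times\int_{U(\ell+|\kappa|-r)}\!ds\ \frac{\prod_jD_{x/c_j}(s/y_j)}{\gamma(s)^{\kappa}\langle s,u\rangle}.\end{aligned} \tag{A.2}$$

**The duality wall [8,15].** The index of $T[U(n)]$ is defined by $\Psi^b=1$ for $n=0$ and
$$\Psi^b(z;w)=\langle z,w_n\rangle\int_{U(n-1)}dy\ \frac{\Phi_t(y)\,D_b(z/y)}{\langle y,w_n\rangle}\,\Psi^b(y;w_1,\dots,w_{n-1}). \tag{A.3}$$
Exchanging $a$ and $b$ defines $\Psi^a$. Mirror symmetry reads $\Psi^a(z;w)=\Psi^b(w;z)$. Together with the flip-flip duality, it gives
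$$S(z,w):=\Phi_t(z)\Psi^b(z;w)=\Phi_t(w)\Psi^a(z;w)=S(w,z). \tag{A.4}$$

From the quiver, $S(\rho z,w)=\langle\rho,w\rangle S(z,w)$ and $S(z^{-1},w^{-1})=S(z,w)$. Moreover, $b^{-\|m_z\|-\|m_w\|}S$ is a power series in $a$ and $b$. This holds because bare monopoles in $\Psi^b$ have order at least $a^{\|m_z\|}$, and Gauss's law requires at least $\|m_w\|$ bifundamental letters. The form $\Phi_t(w)\Psi^a$ shows that, at fixed $m_w$ and fixed order in $a$, the degree in $z$ is bounded independently of $m_z$.

**Fusion and the $(1,1)$-brane move [9,10].** Two walls fuse to the identity, and the level-one kernel of (3.1) is elementary:
$$\int[ds]\,F(s)\,G(s)=\int[dw]\,\widehat F(w)\,\widehat G(w^{-1}), \tag{A.5}$$
$$K_1(v,z)=\gamma(z)\,\gamma(v)^{-1}D_a(v/z). \tag{A.6}$$
We need (A.6) for ranks differing by at most one. The unequal case follows from the equal case by sending one flux to infinity, as in the argument for (3.5).

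**Difference equations [16].** Define $\mathcal D_{\pm r}=\sum_{|I|=r}A_I^\pm\prod_{i\in I}T_i^{\pm1}$, with
$$A_I^+=\prod_{i\in I,\,j\notin I}\frac{\tau Z_i-Z_j}{b(Z_i-Z_j)},\qquad A_I^-=\prod_{i\in I,\,j\notin I}\frac{\tau Z_j-Z_i}{b(Z_j-Z_i)}.$$
Acting on $z$,
$$\mathcal D_{\pm r}\,S(z,w)=e_r(W^{\pm1})\,S(z,w), \tag{A.7}$$
and the same holds with $z$ and $w$ exchanged.

Call $F$ *regular* if $F$ (in expansion I) or $F/\Phi_t$ (in expansion II) has no poles for $|x|\le|z_i/z_j|\le|x|^{-1}$. The function $S$ is regular in both expansions. For regular functions the contour shift implementing $T_i$ crosses no poles, so $\mathcal D_r$ and $\mathcal D_{-r}$ are transposes with respect to $\int[dz]$.

**Vortex expansion [14,16].** Along a separating sequence, a vortex at a node between two clusters is suppressed by a power of $x$ that grows like the gap, uniformly in $m_z$. The terms without such vortices give
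$$b^{-\|k\|}S(z,w)\ \simeq\sum_{I_1,I_2,\dots}\ \prod_{\alpha<\beta}\ \prod_{i\in I_\alpha,\,j\in I_\beta}C(z_i/z_j)\ \prod_\alpha b^{-\|k_\alpha\|}S(z_{I_\alpha},w_\alpha), \tag{A.8}$$
where $C(z)=\Gamma(tz)\Gamma(1/z)$. The sum runs over the ways of distributing the entries of $z$ among the clusters.

The product $C(z)C(1/z)$ is the inverse of the contribution of a pair of roots to $[dz]$. At zero flux, $C(z)$ contains the Weyl denominator $(1-1/z)^{-1}$.

## B Uniqueness and large fluxes

### B.1 A uniqueness statement

*Let $F(w_1,\dots,w_n)$ be symmetric and regular, and of weight $\delta$, meaning $F(\rho w)=\langle\delta,\rho\rangle F(w)$. Suppose that $H_pF=0$ and that $b^{-\|k\|}F\to0$ along every separating sequence. If $n\ge3$, or if $n=2$ and $\delta=-\eta^p$, then $F=0$.*

Every sequence of fluxes with unbounded differences has a separating subsequence. So at each order only finitely many fluxes contribute to $b^{-\|k\|}F$, up to an overall shift. It follows that $\widehat F(z^{-1})$ is a delta function imposing $\prod_iz_i=\delta$, times a series $G(z)$ whose coefficients are Laurent polynomials.

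Moving $H_p$ onto $S$ and using (A.7), we find at each flux of $z$ that
$$\sum_i\big(Z_i-q^{p/2}Z_i^{-1}\big)\,G(z)=0 .$$
For $n\ge3$ the first factor is nonzero, because the $2n$ monomials $z_i^{\pm1}$ remain linearly independent when $\prod_iz_i$ is fixed. For $n=2$ and $\delta=-\eta^p$ it equals $2(Z_1+Z_2)$.

Such series have no zero divisors, so $G=0$. Then $F=0$ by (A.5).

### B.2 Orthogonal and symplectic gaugings factorise

Consider the right sides of (3.7) and (3.9). Including the factor $b^{\|m_z\|}$ from $S$, each unit of gauge flux costs $t$ in the first and $\tau/t$ in the second, uniformly in $k$. We may therefore take the limit at fixed gauge flux and insert (A.8).

Group the eigenvalues by their flux. At a given order, expand everything except the Haar measure and the Weyl denominators in Schur functions. In cluster $\alpha$, the highest weights lie within a bounded distance of $k_\alpha$. For large gaps, Weyl's formula
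$$\sum_I\frac{s_\lambda(z_I)\,s_{\lambda'}(z_{I^c})}{\prod_{i\in I,\,j\notin I}(1-z_j/z_i)}=s_{(\lambda,\lambda')}(z)$$
shows that the sum in (A.8) concatenates these weights at each value of the flux.

The Haar integral over the unbroken group equals $1$ if the following conditions hold, and $0$ otherwise [17]:

- two values of the flux that are exchanged by the pairing carry equal weights;
- at a value fixed by the pairing, all parts are even for $O(n)$, or come in equal pairs for $USp(n)$.

Since the clusters are far apart, the concatenated weights satisfy these conditions exactly when each cluster does. The integral therefore becomes the Haar integral for $\prod_\alpha O(n_\alpha)$ or $\prod_\alpha USp(n_\alpha)$.

The remaining factors that connect two clusters come from the vector multiplet, the tensor and $C$. They involve the same self-conjugate set of bifundamental weights, and they cancel because $C(z)=\Gamma(1/z)/\Gamma(\tau/z)$. The factor $D_a(v\xi)$ in (3.9) is already a product over clusters. Hence both gaugings factorise.
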